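\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\def\HH{{\bf H}}
\def\DD{{\bf D}}
\def\KK{{\bf K}}
\def\JJ{{\bf J}}
\def\GG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\gr{\operatorname{gr}}

\begin{document}

\title{Hecke-Hopf algebras beyond Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan realized the Hecke algebra of a Coxeter group $W$ as a left coideal subalgebra of a Hopf algebra containing $W$. We extend their theorem, over any commutative ring, to Dyer groups with generators of finite order. We prove that no other group has a nondegenerate realization of this kind in any Hopf algebra, and we rule out the irreducible non-real complex reflection groups of rank at least two. We also solve, in characteristic zero, their problem of classifying generalized Hecke algebras. The solutions include deformations of Coxeter group algebras in which the braid relations are replaced by the relations of two-bridge link groups.
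\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Hecke algebra $H_{\bf q}(W)$ of a Coxeter group is a left coideal subalgebra of a Hopf algebra that contains $W$ and does not depend on ${\bf q}$. This is the Main Theorem of Berenstein and Kazhdan \cite[Theorem 1.20]{BK}. They suggested that complex reflection groups may have Hecke-Hopf algebras too, and they asked for a classification of generalized Hecke algebras \cite[Problem 3.12]{BK}. Here we extend their theorem to a larger class of groups, show that this class is the largest possible, and solve the classification problem in characteristic zero.

The relevant groups were introduced by Dyer \cite{Dy}. Write $[st]_m$ for the alternating word $sts\cdots$ of length $m$. Words never contain inverse letters.

\begin{definition}
Let $\Sigma$ be a set with integers $n_s\ge2$ and numbers $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$, $s\ne t$, such that $n_s=n_t=2$ whenever $2<m_{st}<\infty$. Let $W$ be the group generated by $\Sigma$ with the relations

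$\bullet$ $s^{n_s}=1$;

$\bullet$ $[st]_m=[ts]_m$ if $m=m_{st}<\infty$.

\noindent We call $(W,\Sigma)$ a {\it Dyer system}. (The usual definition also allows $n_s=\infty$; ours does not.)
\end{definition}

Coxeter groups and graph products of finite cyclic groups are examples. A word is {\it reduced} if no sequence of braid moves $[st]_{m_{st}}\to[ts]_{m_{st}}$ creates a factor $s^{n_s}$. By the solution of the word problem (\cite{Dy}, \cite[Theorem 2.2]{PS}),
\begin{equation}\label{eq:word}
\text{reduced words with the same product are related by braid moves.}
\end{equation}
(The cited theorem uses syllables $s^a$, $0<a<n_s$. If each syllable is spelled as $a$ letters, its elementary operations act on reduced words by braid moves.) In particular, the reduced words for $w$ are its shortest words, and $s$ has order $|s|=n_s$.

Let $\cS$ be the set of conjugates of elements of $\Sigma$. The group $W$ acts on $\Phi=\{(t,j):t\in\cS,\ j\in\ZZ/|t|\ZZ\}$ by $s(t,j)=(sts^{-1},j-\delta_{s,t})$, $s\in\Sigma$; see Section \ref{sub:fact}.

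\begin{definition}\label{def:hatH}
The ring $\hat\HH(W)$ is generated by $\ZZ W$ and elements $D_\alpha$, $\alpha\in\Phi$, with the relations

$\bullet$ $wD_\alpha w^{-1}=D_{w\alpha}$ for $w\in W$;

$\bullet$ $\sum_jD_{t,j}=1-t$ for $t\in\cS$;

$\bullet$ $D_{t,j}^2=D_{t,j}$ if $|t|=2$.

\noindent Let $\hat\DD(W)$ be the subring generated by the $D_{t,j}$ with $j\ne0$, and put $\KK(W)=\bigcap_{w\in W}w\hat\DD(W)w^{-1}$.
\end{definition}

\begin{theorem}\label{th:hopf}
The ring $\hat\HH(W)$ is a Hopf algebra in which the elements of $W$ are grouplike and $\Delta(D_{t,j})=D_{t,j}\otimes1+t\otimes D_{t,j}$. The subring $\hat\DD(W)$ is free over $\ZZ$, and multiplication $\hat\DD(W)\otimes\ZZ W\to\hat\HH(W)$ is bijective. The quotient $\underline\HH(W)$ of $\hat\HH(W)$ by the ideal generated by $\KK(W)\cap\ker\varepsilon$ is a Hopf algebra.
\end{theorem}

The proof is in Section \ref{sub:fact}.

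\begin{definition}
Let $\kk$ be a commutative ring. Choose $q_{s,j}\in\kk$ for $s\in\Sigma$, $0\le j<n_s$, such that $q_{s,0}=1$, $q_{s,j}$ is invertible for $j<n_s-1$, and $q_{s,1}=q_{t,1}$ if $m_{st}$ is odd. The {\it Hecke algebra} $H_{\bf q}(W)$ is generated over $\kk$ by $T_s$, $s\in\Sigma$, with the relations

$\bullet$ $\prod_j(T_s-1+q_{s,j})=\prod_jq_{s,j}$;

$\bullet$ $T_{[st]_m}=T_{[ts]_m}$ if $m=m_{st}<\infty$.

\noindent Here and below, $T_{\bf s}=T_{s_1}\cdots T_{s_k}$ for a word ${\bf s}=s_1\cdots s_k$.
\end{definition}

\begin{maintheorem}\label{th:main}
For every Dyer system and every commutative ring $\kk$, the formula
$$T_s\mapsto s+\sum_j(1-q_{s,j})D_{s,j}$$
embeds $H_{\bf q}(W)$ in $\underline\HH(W)\otimes\kk$. The image is a left coideal subalgebra. As a $\kk$-module it is a direct summand, with a basis indexed by $W$.
\end{maintheorem}

The proof is in Section \ref{sub:main}.

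\begin{remark}
If all $n_s=2$, then $\underline\HH(W)$ is the lower Hecke-Hopf algebra of \cite{BK}, with $D_t=D_{t,1}$, and no parameter has to be inverted. So Theorem \ref{th:main} contains \cite[Theorem 1.20]{BK}. In general, over an algebraically closed field the relation for $T_s$ can be any monic polynomial $f$ of degree $n_s$ with $f(1)=0\ne f(0)$: write $f(x)-f(0)=\prod_j(x-1+q_{s,j})$. A single Hopf algebra over $\ZZ$ serves all these parameters.
\end{remark}

For the converse, let $\HH$ be any Hopf algebra over a field $\kk$, and let $s$ be grouplike. Call $T\in\HH$ {\it $s$-affine} if
$$\Delta(T)\in s\otimes T+\HH\otimes1 .$$
The images of the $T_s$ in Theorem \ref{th:main} have this property. A subalgebra $A$ generated by affine elements is a left coideal. It is a union of finite-dimensional subcomodules whose composition factors are lines $\kk g$ with $g$ grouplike. Let $[A:g]$ be the supremum of the multiplicities of $\kk g$. For a group $W$ of grouplike elements, call $A$ {\it $W$-regular} if $[A:g]=1$ for $g\in W$ and $[A:g]=0$ otherwise. Thus $A$ has the same composition factors as $\kk W$.

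\begin{theorem}\label{th:converse}
Let $\kk$ be a field and let $W$ be a group generated by $\Sigma\subset W\setminus\{1\}$. The following are equivalent.

(a) $(W,\Sigma)$ is a Dyer system.

(b) Some Hopf algebra with Hopf subalgebra $\kk W$ contains $s$-affine elements $T_s$, $s\in\Sigma$, which generate a $W$-regular subalgebra, and $T_s$ commutes with no power $s^k\ne1$.

If $W$ is finite, one may replace ``$W$-regular'' in (b) by ``$|W|$-dimensional''.
\end{theorem}

For reflection groups, the condition on powers of $s$ can be exchanged for a property of the abstract algebra.

\begin{theorem}\label{th:complex}
Let $W$ be a finite irreducible complex reflection group of rank at least $2$, generated by a set $\Sigma_0$ of reflections. In a Hopf algebra with Hopf subalgebra $\CC W$, let $T_s\notin\CC W$, $s\in\Sigma_0$, be $s$-affine elements with minimal polynomials of degree $|s|$. If they generate an algebra of dimension at most $|W|$, then $W$ is real and $(W,\Sigma_0)$ is a Coxeter system.
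\end{theorem}

Both theorems are deduced in Section \ref{sub:converse} from a structure theorem for regular subalgebras (Theorem \ref{th:regular}).

\begin{remark}
A Brou\'e-Malle-Rouquier Hecke algebra \cite{BMR} over $\CC$ has dimension $|W|$ \cite{Et}. If the parameters attached to each hyperplane are distinct, its one-dimensional representations show that $T_s$ has degree $|s|$. So for non-real $W$ as in Theorem \ref{th:complex}, such an algebra has no embedding of the above type. A related obstruction, the failure of flatness for nil-Coxeter algebras of complex reflection groups, was studied by Khare \cite{Kh}, following Marin.
\end{remark}

Although the groups are forced, the braid relations are not. Let $(W,\Sigma)$ be a Coxeter system of finite rank. For each $m=m_{st}<\infty$ choose an odd number $p=p_{st}=p_{ts}$ prime to $m$, with $0<p<m$, and put $\epsilon_k=(-1)^{\lfloor kp/m\rfloor}$. Choose $q_s\in\kk^\times$ with $q_s=q_t$ if $m_{st}$ is odd. Let $H^{\bf p}_{\bf q}(W)$ be the $\kk$-algebra with generators $T_s$, relations $T_s^2=(1-q_s)T_s+q_s$, and
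\begin{equation}\label{eq:bridge}
\underbrace{T_s^{\epsilon_0}T_t^{\epsilon_1}T_s^{\epsilon_2}\cdots}_m=\underbrace{T_t^{\epsilon_{m-1}}T_s^{\epsilon_{m-2}}T_t^{\epsilon_{m-3}}\cdots}_m\ .
\end{equation}

\begin{theorem}\label{th:bridge}
There is a Hopf algebra $\underline\HH^{\bf p}(W)\supset\ZZ W$ over $\ZZ$, with elements $D_s$, such that for every commutative ring $\kk$ and all ${\bf q}$ the formula $T_s\mapsto s+(1-q_s)D_s$ embeds $H^{\bf p}_{\bf q}(W)$ in $\underline\HH^{\bf p}(W)\otimes\kk$ as a left coideal subalgebra. This subalgebra has a $\kk$-basis indexed by $W$.
\end{theorem}

The proof is in Section \ref{sub:main}.

\begin{remark}
Relation \eqref{eq:bridge} defines the group of the two-bridge link with Schubert normal form $(m,p)$ \cite{Sch}. For $p=1$ it is the braid relation. For $(m,p)=(5,3)$, which is available in types $H_3$ and $H_4$, it is the relation of the figure-eight knot. Flat deformations of $\kk W$ with deformed braid relations go back to Etingof and Rains \cite[Section 6]{ER}; the point of Theorem \ref{th:bridge} is the embedding. We do not decide whether all of their algebras have such embeddings.
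\end{remark}

\section{Classification of generalized Hecke algebras}\label{sec:class}

We recall the setting of \cite[Theorem 3.3 and Problem 3.12]{BK}, over a field $\kk$ of characteristic zero. Let $W$ be any group and let $\cS\subset W\setminus\{1\}$ be stable under conjugation. Let $\chi:W\times\cS\to\kk^\times$ and $\sigma:W\times\cS\to\kk$ satisfy
\begin{equation}\label{eq:cocycle}
\chi_{vw,s}=\chi_{w,s}\chi_{v,wsw^{-1}},\qquad\sigma_{vw,s}=\sigma_{w,s}+\chi_{w,s}\sigma_{v,wsw^{-1}} .
\end{equation}
For $s$ of finite order, assume also that $\chi_{w,s}^{|s|}=1$ and
\begin{equation}\label{eq:kappa}
\sigma_{w,s}=\sigma_{s,s}(1+\chi_{s,s}+\cdots+\chi_{s,s}^{\kappa-1})\quad\text{for some }\kappa=\kappa_{w,s}\ge0 .
\end{equation}
The Hopf algebra $\hat\HH_{\chi,\sigma}(W)$ is generated by $\kk W$ and elements $D_s$ with $\Delta(D_s)=D_s\otimes1+s\otimes D_s$. Its relations are
$$wD_sw^{-1}=\chi_{w,s}D_{wsw^{-1}}+\sigma_{w,s}(1-wsw^{-1})$$
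and the polynomial relations \cite[(3.2)]{BK} on the $D_s$ with $|s|<\infty$. By \cite[Theorem 3.3]{BK}, it factors as $\hat\DD\otimes\kk W$, where $\hat\DD$ is generated by the $D_s$. The Hopf algebra $\HH_{\chi,\sigma}(W)$ is the quotient formed as in Theorem \ref{th:hopf}. It has a projection $\pi$ onto $\kk W$ given by $\pi(xw)=\varepsilon(x)w$, $x\in\hat\DD$.

Consider a subalgebra generated by elements $T_s=s+(1-q_s)D_s$, $s\in\cS_0\subset\cS$, and let $W_0=\langle\cS_0\rangle$. It is a {\it generalized Hecke algebra} if $\pi$ maps it bijectively onto $\kk W_0$. We also allow arbitrary elements of $W$ among the generators of the subalgebra and of $W_0$; for elements of $\cS$ this is the case $q_s=1$.

Put $\tau_s(w)=(1-q_s)\sigma_{w,s}$. To $w\in W$ and a word ${\bf s}=s_1\cdots s_k$ we attach the noncommutative polynomial
\begin{equation}\label{eq:Y}
Y_w({\bf s})=\bigl(T_{s_1}-\tau_{s_1}(w)\bigr)\bigl(T_{s_2}-\tau_{s_2}(ws_1)\bigr)\cdots\bigl(T_{s_k}-\tau_{s_k}(ws_1\cdots s_{k-1})\bigr).
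\end{equation}
Such products are familiar from Yang-Baxter bases of Hecke algebras \cite{LLT}. The counit $\varepsilon$ evaluates a polynomial at $T_s=1$.

\begin{definition}\label{def:adm}
Let $\Omega\subset W$ be a subgroup, let $\Sigma\subset\cS$ be stable under conjugation by $\Omega$, and let ${\bf q}:\Sigma\to\kk$ be such that no $\tau_s$ vanishes identically. The triple $(\Omega,\Sigma,{\bf q})$ is {\it admissible} if the following hold.

(A1) $(1-q_{\omega s\omega^{-1}})(1-\tau_s(\omega))=(1-q_s)\chi_{\omega,s}$ for $\omega\in\Omega$, $s\in\Sigma$.

(A2) For $s\in\Sigma$, the scalar $\chi_{s,s}$ has finite order $n_s\ge2$, and the polynomial $P_s=Y_w(s^{n_s})$ does not depend on $w\in W$. Moreover, $s^{n_s}\in\Omega$ or $P_s(1)=0$.

(A3) There is a Dyer system $(W',\Sigma)$ with orders $n_s$ whose braid relations hold in $W$. If $\dot u\in W$ denotes the product of a reduced word for $u\in W'$, then $(u,\omega)\mapsto\dot u\omega$ is a bijection $W'\times\Omega\to\langle\Sigma,\Omega\rangle$.

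(A4) $\varepsilon(Y_1({\bf u}))\ne0$ for every reduced word ${\bf u}$.

(A5) For each $m=m_{st}<\infty$ there is $\lambda\in\kk^\times$ such that
$$r_{st}=Y_w([st]_m)-\lambda Y_w([ts]_m)$$
has counit zero and, as an element of the following algebra $F$, does not depend on $w\in W$. The algebra $F$ is generated by $\kk\Omega$ and the $T_s$, with the relations
\begin{equation}\label{eq:F}
\omega T_s\omega^{-1}=\tau_s(\omega)+(1-\tau_s(\omega))T_{\omega s\omega^{-1}},\qquad P_s(T_s)=P_s(1)s^{n_s}.
\end{equation}
\end{definition}

\begin{theorem}\label{th:class}
The generalized Hecke algebras in $\HH_{\chi,\sigma}(W)$ are exactly the subalgebras generated by $\Omega$ and the $T_s$, $s\in\Sigma$, for admissible triples $(\Omega,\Sigma,{\bf q})$. Such an algebra has the defining relations \eqref{eq:F} and $r_{st}=0$.
\end{theorem}

\begin{corollary}\label{cor:class}
Suppose that for every $s\in\cS_0$ the order $|s|$ is finite, $\chi_{s,s}$ is a primitive $|s|$-th root of unity, and $T_s\ne s$. Then the $T_s$ generate a generalized Hecke algebra if and only if $(W_0,\cS_0)$ is a Dyer system and (A4), (A5) hold with $\Omega=\{1\}$.
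\end{corollary}

The proofs are in Section \ref{sub:class}. We make no claim about Theorem \ref{th:class} in positive characteristic.

\begin{example}
The bijection in (A3) need not come from a homomorphism. Let $W\cong\ZZ/4\times\ZZ/2$ be generated by commuting $s,t_1,t_2$ with $t_i^2=1$ and $s^2=t_1t_2$. Let $\cS=\Sigma=\{s,t_1,t_2\}$, $\chi_{s,s}=\chi_{t_i,t_j}=-1$, $\chi_{s,t_i}=\chi_{t_i,s}=1$, and $\sigma=(1-\chi)/2$. For $\Omega=\{1\}$, $q_s=0$ and $q_{t_1}=-q_{t_2}\notin\{0,\pm1\}$, the triple is admissible with $W'=(\ZZ/2)^3$. Here $\lambda=-1$ for the pair $t_1,t_2$, and $\lambda=1$ for the other pairs.
\end{example}

\section{Generalization to Hopf algebras}

The following consequence of \eqref{eq:word} is proved by induction on the number of factors $T_s$.

\begin{lemma}\label{le:span}
Let $(W',\Sigma)$ be a Dyer system, and choose a reduced word ${\bf u}$ for each $u\in W'$. Let an algebra be generated by a group $\Omega$ and elements $T_s$, $s\in\Sigma$. Suppose that, modulo products with fewer factors $T$, each $\omega T_s$ is a multiple of some $T_t\omega$, each $T_s^{n_s}$ vanishes, and $T_{[st]_m}$ is a multiple of $T_{[ts]_m}$ for $m=m_{st}<\infty$. Then the $T_{\bf u}\omega$ span the algebra. So do the $Y_1({\bf u})\omega$, for any scalars in \eqref{eq:Y}.
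\end{lemma}

\subsection{Factored Hopf algebras}\label{sub:factored}

Call a Hopf algebra $\hat\HH$ over a commutative ring $R$ {\it factored} if it comes with a Hopf subalgebra $RW$ and an $R$-free left coideal subalgebra $\hat\DD$ such that multiplication $\hat\DD\otimes RW\to\hat\HH$ is bijective. Put $\KK=\bigcap_ww\hat\DD w^{-1}$, and let $\JJ$ be the ideal generated by $\KK^+=\KK\cap\ker\varepsilon$. By \cite[Theorem 4.5 and Lemma 4.15]{BK}, $\underline\HH=\hat\HH/\JJ$ is a Hopf algebra, and it is the tensor product of the image of $\hat\DD$ with $RW$.

The map $\pi(xw)=\varepsilon(x)w$, $x\in\hat\DD$, is a coalgebra map, and
\begin{equation}\label{eq:coinv}
\hat\DD=\{h:h_{(1)}\otimes\pi(h_{(2)})=h\otimes1\}.
\end{equation}
The kernel of $\pi$ is the right ideal $\hat\DD^+\hat\HH$, so $RW$ is a right module under $w\cdot h=\pi(wh)$. Since $w\KK^+\subset\hat\DD^+w$, both $\pi$ and this action descend to $\underline\HH$.

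Say that an element $h$ of $\hat\HH$ or $\underline\HH$ has {\it degree $g$ at $w$} if
\begin{equation}\label{eq:degree}
\pi(wh_{(1)})\otimes h_{(2)}=wg\otimes h .
\end{equation}
For fixed $w$, this is the $W$-grading of the underlying module induced by the coalgebra map $h\mapsto w^{-1}\pi(wh)$. We record four direct consequences.

$\bullet$ Each $g\in W$ has degree $g$ at every $w$. If $h$ has degree $g$ at $1$, then $\pi(h)=\varepsilon(h)g$.

$\bullet$ If $h$ has degree $g$ at $w$ and $h'$ has degree $g'$ at $wg$, then $hh'$ has degree $gg'$ at $w$.

$\bullet$ Let $T_s=s+E_s$, where $\Delta(E_s)=E_s\otimes1+s\otimes E_s$ and $w\cdot E_s=\tau_s(w)(w-ws)$. As $\Delta(T_s)=s\otimes T_s+E_s\otimes1$, the element $T_s-\tau_s(w)$ has degree $s$ at $w$. Hence $Y_w({\bf s})$ has degree $s_1\cdots s_k$ at $w$. This applies to the $T_s$ of Section \ref{sec:class}.

$\bullet$ Over a field, a subalgebra $A$ generated by such $T_s$ and elements of $W$ is a graded subspace at every $w$. Its component of degree $g$ has dimension $[A:g]$. In particular, if $\pi$ maps $A$ bijectively onto $\kk W_0$, then $A$ is $W_0$-regular.

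The next result produces all the relations we need. Its use of the antipode follows \cite[Section 7.5]{BK}.

\begin{proposition}\label{pr:vanish}
(a) Let $\kk$ be a commutative $R$-algebra which is free over $R$. If $h\in\hat\HH\otimes\kk$ has degree $g$ at every $w\in W$, then $h=\varepsilon(h)g$ in $\underline\HH\otimes\kk$.

(b) Let $R$ be a field and let $\hat\HH$ be pointed. If $h\in\underline\HH$ has degree $g$ at every $w\in W$, then $h=\varepsilon(h)g$.
\end{proposition}

\begin{proof}
(a) Expanding in a basis of $\kk$ and replacing $h$ by $hg^{-1}$, we may assume that $\kk=R$ and $g=1$. Let $U$ be the set of elements of degree $1$ at every $w$. It is stable under conjugation by $W$. For $u\in U$, applying $1\otimes\Delta$ to \eqref{eq:degree} gives
$$\pi(wu_{(1)})\otimes u_{(2)}\otimes u_{(3)}=w\otimes u_{(1)}\otimes u_{(2)} .$$
Expanding the last factor in a basis shows that $\Delta(U)\subset U\otimes\hat\HH$. Now take $w=1$ and apply $v\otimes a\otimes b\mapsto v\cdot S(a)\otimes S(b)$, where $S$ is the antipode. The result is $1\otimes S(u)=\pi(S(u_{(1)}))\otimes S(u_{(2)})$, so $S(u)\in\hat\DD$ by \eqref{eq:coinv}. Stability under conjugation gives $S(U)\subset\KK$. Therefore, modulo $\JJ$,
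$$\varepsilon(u)=S(u_{(1)})u_{(2)}\equiv\varepsilon(u_{(1)})u_{(2)}=u .$$

(b) The Hopf algebra $\underline\HH$ is factored, so the construction can be repeated. This gives a Hopf ideal $\JJ'$ of $\hat\HH$ with $\JJ\subset\JJ'\subset\ker\pi$. By (a), it suffices to show that $\JJ'=\JJ$. Put $L=\{h:\Delta(h)-h\otimes1\in\hat\HH\otimes\JJ'\}$. Masuoka's correspondence \cite[Theorem 1.3]{Ma} says that any Hopf ideal $\JJ'$ of a pointed Hopf algebra is generated by $L\cap\ker\varepsilon$. By \eqref{eq:coinv} we have $L\subset\hat\DD$. As $L$ is stable under conjugation by $W$, it lies in $\KK$. Hence $\JJ'\subset\JJ$.
\end{proof}

\subsection{Regular coideal subalgebras}\label{sub:regular}

Let $\HH$ be any Hopf algebra over a field $\kk$. Let $A$ be a $W$-regular subalgebra generated by a given set of affine elements, and put $\Omega=A\cap W$. Let $\Sigma$ consist of the $\Omega$-conjugates of those $s$ for which some generator is $s$-affine and lies outside $\kk W$. For each $s\in\Sigma$ fix an $s$-affine element $T_s\in A\setminus\kk W$.

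\begin{theorem}\label{th:regular}
The set $\Omega$ is a group, and there is a Dyer system $(W',\Sigma)$ with the following properties.

(a) The order $n_s$ is the least $n\ge1$ with $\sum_{i=0}^{n-1}s^iT_ss^{-i}\in\kk W$, and $s^{n_s}$ commutes with $T_s$.

(b) The braid relations of $W'$ hold in $W$. The map $u\mapsto\dot u$, which evaluates in $W$ a reduced word ${\bf u}$ for $u\in W'$, is injective.

(c) Assume that $\operatorname{char}\kk=0$, or that $s^{n_s}=1$ for all $s\in\Sigma$. Then $P_s(T_s)\in\kk s^{n_s}$ for a monic polynomial $P_s$ of degree $n_s$. The elements $T_{\bf u}\omega$, $(u,\omega)\in W'\times\Omega$, form a basis of $A$, and $(u,\omega)\mapsto\dot u\omega$ is a bijection $W'\times\Omega\to W$.
\end{theorem}

\begin{remark}
The simple root vectors in the Nichols algebra of a Coxeter group generate the nil-Coxeter algebra \cite{MS,Ba}. The proof below is a converse to this fact: it derives an exchange condition from the coproduct. The passage from exchange to braid moves is the classical argument of Matsumoto and Tits. A similar rank two analysis, for groups, appears in \cite[Section 4]{PS}.
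\end{remark}

A nonscalar $s$-affine element of $A$ gives a composition factor $\kk s$, so $s\in W$. We may therefore assume that $\HH$ is generated by $W$ and $A$. Then $\HH$ is pointed with coradical $\kk W$. Let $\GG=\bigoplus_d\GG^d$ be the graded Hopf algebra of its coradical filtration, and let $\Delta_{i,j}:\GG^{i+j}\to\GG^i\otimes\GG^j$ be the components of the coproduct. The maps $\Delta_{1,d-1}$ are injective; see \cite[Chapter 5]{Mo} for these facts.

The algebra $\GG$ is also graded by $W$: an element $z\in\GG^d$ has {\it weight} $|z|=g$ if $\Delta_{0,d}(z)=g\otimes z$. Below, ``homogeneous'' refers to both gradings. The algebra $G=\gr A$ is a graded left coideal subalgebra of $\GG$, with $G^0=\kk\Omega$. Its weight spaces satisfy $\dim G_g=[A:g]$. The class $x_s\in G^1$ of $T_s$ is nonzero, and $\Delta(x_s)=x_s\otimes1+s\otimes x_s$.

The following standard freeness argument does not use regularity.

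\begin{lemma}\label{le:free}
Let $C\subset G$ be a graded left coideal subalgebra with $C^0=\kk\Gamma$ for a subgroup $\Gamma\subset W$. Then $G$ is a free left $C$-module with a homogeneous basis.
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the weights freely, so $G/C^{>0}G$ has a homogeneous $\kk\Gamma$-basis. Lift it to a set $B\subset G$ of homogeneous elements. Induction on the degree gives $G=CB$, and $B$ projects to a basis of the $\ZZ$-graded space $Q=G/C^+G$. The map $G\to\GG\otimes Q$ induced by $\Delta$ is $C$-linear for left multiplication on $\GG$. It sends $y\in B$ to $|y|\otimes\bar y$ plus terms of smaller degree in $Q$. Apply it to a relation $\sum c_yy=0$. For $y$ of the largest degree with $c_y\ne0$ we get $c_y|y|=0$, which is absurd.
\end{proof}

By regularity, every $G_g$ with $g\in W$ is a line. For $\omega\in\Omega$ we have $0\ne\omega G_{\omega^{-1}}\subset G_1=\kk$. So $\omega^{-1}\in\Omega$, and $\Omega$ is a group.

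\begin{lemma}\label{le:rankone}
Each $x_s$ is nilpotent. Its nilpotency order $n_s$ satisfies Theorem \ref{th:regular}(a). Under the assumption of Theorem \ref{th:regular}(c), the polynomial $P_s$ exists.
\end{lemma}

\begin{proof}
Let $C\subset G$ be a graded left coideal subalgebra with $C^0=\kk$, all of whose weights are nonnegative powers of $s$. We claim that every homogeneous $z\in C^{>0}$ is nilpotent. If not, $|z|=s^e$ has infinite order, because the weight spaces are lines. All negative powers of $s$ are weights of $G$, so a homogeneous $C$-basis of $G$ has infinitely many members with weight in $\langle s\rangle$. Two of them, $y\ne y'$, satisfy $|y'|=s^{ek}|y|$ with $k\ge0$. Then $z^ky$ and $y'$ are independent and have the same weight, a contradiction.

Write $x=x_s$ and $T=T_s$. The claim for $C=\kk[x]$ shows that $x$ is nilpotent. Since
$$\Delta_{1,j-1}(x^j)=\sum_{i=0}^{j-1}s^ixs^{j-1-i}\otimes x^{j-1},$$
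its nilpotency order $n$ is the least positive integer for which $E=\sum_{i<n}s^iTs^{-i}$ lies in $\kk W$. An $s$-affine element of $\kk W$ lies in $\kk+\kk s$. Thus, for $g=s^n$, we get $gTg^{-1}-T=sEs^{-1}-E=0$. This gives (a).

Let $V$ be the span of $1,T,\ldots,T^n$. The first $n$ of these are independent. If $\dim V=n$, then $P_s$ exists. Otherwise $V$ is a left coideal whose composition factors have weights $1,s,\ldots,s^n$. Then $g\ne1$ by regularity, so $\operatorname{char}\kk=0$. The space $\gr V$ has a homogeneous basis $1,x,\ldots,x^{n-1},z$ with $|z|=g$. If $z\in G^0$, then $g$ is a polynomial of degree $n$ in $T$, and again $P_s$ exists.

Suppose that $z$ has positive degree. The commuting elements $x,z$ generate a subalgebra $C$ as in the claim, so there is a least $k$ with $z^k=0$. We have $z\notin xC+z^2C$, because $xC_{s^{n-1}}=\kk x^n=0$. So there is a homomorphism $\psi:C\to\kk[\zeta]/(\zeta^2)$ with $\psi(x)=0$ and $\psi(z)=\zeta$. From $\Delta(z)\in\GG\otimes\gr V$ we get $(1\otimes\psi)\Delta(z)=z\otimes1+g\otimes\zeta$. As $g$ commutes with $z$, taking the $k$-th power gives $kz^{k-1}g=0$. This is a contradiction.
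\end{proof}

By Lemma \ref{le:free} for $C=\kk[x_s]$, and since the weight spaces are lines, every nonzero homogeneous element of $G$ has the form
\begin{equation}\label{eq:string}
x_s^jy,\quad y\notin x_sG\text{ homogeneous};\qquad\text{and }x_s^iy\ne0\iff i<n_s .
\end{equation}
Call a word ${\bf s}$ in $\Sigma$ {\it live} if $x_{\bf s}=x_{s_1}\cdots x_{s_d}\ne0$. Write ${\bf s}\sim{\bf t}$ if both words are live and have the same product in $W$. Then $x_{\bf s}$ and $x_{\bf t}$ are proportional, so the words have equal length. Let ${\bf s}^{(i)}$ denote ${\bf s}$ with its $i$-th letter deleted.

\begin{lemma}\label{le:exchange}
If ${\bf s}$ is live and $x_{\bf s}\in x_sG$, then ${\bf s}\sim s\,{\bf s}^{(i)}$ for some $i$.
\end{lemma}

\begin{proof}
For homogeneous $z\in G$, let $\partial(z)$ be the component of $\Delta(z)$ in $\GG^1\otimes G_{s^{-1}|z|}$. Write $x_{\bf s}=x_s^jy$ as in \eqref{eq:string}, with $j\ge1$. Then
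$$\partial(x_s^jy)=\Delta_{1,j-1}(x_s^j)(|y|\otimes y)+(s^j\otimes x_s^j)\partial(y).$$
We have $x_sG_{s^{-1}|y|}\subset\kk y$ and $y\notin x_sG$, so $x_sG_{s^{-1}|y|}=0$. Hence the second term vanishes. The first is nonzero, because $\Delta_{1,j-1}(x_s^j)=h\otimes x_s^{j-1}$ with $h\ne0$. On the other hand, the component of $\Delta(x_{\bf s})$ in $\GG^1\otimes G$ has the form $\sum_ih_i\otimes x_{{\bf s}^{(i)}}$. So some $x_{{\bf s}^{(i)}}$ is nonzero of weight $s^{-1}|x_{\bf s}|$. It is then a multiple of $x_s^{j-1}y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}]
For $s\ne t$, let $m_{st}$ be the least $m\ge1$ with $[st]_m\sim[ts]_m$, or $\infty$ if there is none. Clearly $m_{st}\ge2$. For the moment, call a {\it move} any substitution $[st]_k\to[ts]_k$ with $[st]_k\sim[ts]_k$.

{\it Step 1: equivalent words are connected by moves.} Take a counterexample $({\bf s},{\bf t})$ of least length $d$. By minimality, equivalent words of length $d$ are connected if they share their first letter or their last letter. Lemma \ref{le:exchange} gives ${\bf s}\sim t_1{\bf s}^{(i)}$. The latter word is connected to ${\bf t}$, hence not to ${\bf s}$, and so $i=d$. Thus $(t_1s_1\cdots s_{d-1},{\bf s})$ is another counterexample. After $d$ such steps, the counterexample consists of the two alternating words in $s_1$ and $t_1$. These differ by one move, a contradiction.

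{\it Step 2: if $2<m=m_{st}<\infty$, then $n_s=2$.} Suppose that $n_s\ge3$. No move applies to $[ts]_{m-1}$, so $x_{[ts]_{m-1}}\notin x_sG$ by Lemma \ref{le:exchange} and Step 1. By \eqref{eq:string}, the word ${\bf s}=ss[ts]_{m-1}$ is live. Let $u$ be the last letter of $[ts]_m$. Then
$${\bf s}=s[st]_m\sim s[ts]_m=[st]_mu\sim[ts]_mu=t[st]_{m-1}u .$$
Lemma \ref{le:exchange} gives ${\bf s}^{(i)}\sim[st]_{m-1}u$ for some $i$. The word $[st]_{m-1}u$ has length $m$ and ends in $uu$, so it admits no move and must equal ${\bf s}^{(i)}$. It begins with $st$, which forces $i\le2$. But then ${\bf s}^{(i)}=[st]_m$ is alternating, a contradiction.

So the numbers $n_s$ and $m_{st}$ define a Dyer system $(W',\Sigma)$. Only moves with $k=m_{st}$ are needed in Step 1. Indeed, if $2<m_{st}<\infty$, no longer alternating word is live. If $m_{st}=2$, then $k$ is even, since $s\ne t$, and the move is a product of commutations.

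{\it Step 3: the live words are the reduced words.} Braid moves multiply $x_{\bf s}$ by nonzero scalars, so a live word is reduced. A word which is not live has a suffix $s{\bf v}$ with $x_{\bf v}\ne0=x_sx_{\bf v}$. By \eqref{eq:string}, $x_{\bf v}\in x_s^{n_s-1}G$. Repeated use of Lemma \ref{le:exchange} gives ${\bf v}\sim s^{n_s-1}{\bf v}'$, so by Step 1 the word is not reduced. Together with Step 1, this proves (b).

{\it Step 4: part (c).} As $G_s$ is a line, any $s$-affine element of $A\setminus\kk W$ lies in $\kk^\times T_s+\kk\Omega$. Hence $A$ is generated by $\Omega$ and the $T_s$, and the first hypothesis of Lemma \ref{le:span} holds. The second holds by Lemma \ref{le:rankone}, since $A\cap\kk W=\kk\Omega$. For the third, let $L$ be the span of the words in $T_s,T_t$ of length less than $m=m_{st}$, and put $L'=L+\kk T_{[st]_m}+\kk T_{[ts]_m}$. Both are left coideals, and $L'/L$ is a sum of copies of one line $\kk g$. So $\dim L'/L\le1$. Neither product lies in $L$, because both words are live. This gives the third hypothesis.

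Thus the $T_{\bf u}\omega$ span $A$. Their leading terms $x_{\bf u}\omega$ are independent: the maps $\Delta_{d,0}$ separate different $\omega$, and for fixed $\omega$ the weights are distinct by (b). So the $T_{\bf u}\omega$ form a basis of $A$, and the $x_{\bf u}\omega$ form a basis of $G$. By regularity, their weights $\dot u\omega$ run exactly once through $W$.
\end{proof}

\section{Proofs of main results}

\subsection{Factorization and proof of Theorem \ref{th:hopf}}\label{sub:fact}

For a word $s_1\cdots s_k$ with product $w$, put $t_i=(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}$. The word sends $(t,j)\in\Phi$ to $(wtw^{-1},j-\nu)$, where $\nu$ is the number of $i$ with $t_i=wtw^{-1}$. The word $s^{n_s}$ acts trivially, and the two sides of a braid relation have the same $t_i$ in opposite orders. So $W$ acts on $\Phi$, and $\nu=\nu_t(w)\in\ZZ/|t|\ZZ$ depends only on $t$ and $w$. This is Dyer's reflection cocycle. It satisfies
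\begin{equation}\label{eq:nu}
\nu_t(wv)=\nu_{vtv^{-1}}(w)+\nu_t(v),\qquad\nu_t(t)=1 .
\end{equation}
Let $\ell(w)$ be the length of a reduced word for $w$. If $t_i=wtw^{-1}$, then deleting the $i$-th letter gives $wt^{-1}$. Hence
\begin{equation}\label{eq:shorter}
\nu_t(w)\ne0\ \Longrightarrow\ \ell(wt^{-1})<\ell(w).
\end{equation}

Regard $D_{t,0}$ as an abbreviation for $1-t-\sum_{j\ne0}D_{t,j}$. We apply the diamond lemma \cite{Be} to the multiplication table of $W$ and the reductions $wD_\alpha\to D_{w\alpha}w$ and, for $|t|=2$, $D_{t,1}^2\to D_{t,1}$. They shorten a monomial or move a group element to the right, so they terminate.

Since $w$ maps the fibre of $\Phi$ over $t$ bijectively onto the fibre over $wtw^{-1}$, the rule $wD_\alpha\to D_{w\alpha}w$ is valid for the abbreviations as well. This resolves the ambiguities $vwD_\alpha$. If $|t|=2$ and $D=D_{t,1}$, then $tD+Dt$ reduces to $t-1$, and so $(1-t-D)^2$ reduces to $1-t-D$. This resolves $wD^2$ and gives the relation for $D_{t,0}$. The remaining ambiguities are trivial. Thus $\hat\HH(W)$ has a basis of products $xw$, where $x$ is a word in the $D_{t,j}$, $j\ne0$, with no factor $D_{t,1}^2$ for $|t|=2$. Freeness and factorization follow.

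The free product of $\ZZ W$ with the free algebra on all the $D_\alpha$ is a Hopf algebra with the stated coproduct \cite[Lemma 4.13]{BK}. The first two relators in Definition \ref{def:hatH} are skew-primitive. Modulo them the third is primitive, because $tD+Dt=t-1$. So $\hat\HH(W)$ is a factored Hopf algebra, and $\underline\HH(W)$ is a Hopf algebra as recalled in Section \ref{sub:factored}. \qed

\subsection{Rank two relations and proof of Theorems \ref{th:main} and \ref{th:bridge}}\label{sub:main}

\begin{lemma}\label{le:rotate}
Let $s,t\in W$ be involutions and let $m\ge2$. Let $T_s,T_t$ be elements of a $\kk$-algebra, and suppose that for $v=s,t$ and all $w\in W$
$$T_v^2=c_vT_v+1-c_v,\qquad\tau_v(w)+\tau_v(wv)=c_v,$$
where $c_s=c_t$ if $m$ is odd. Suppose also that, for every $w$, the scalars subtracted in $Y_w([ts]_m)$ are those in $Y_w([st]_m)$ in the opposite order. Then $r_w=Y_w([st]_m)-Y_w([ts]_m)$ depends only on the coset $w\langle s,t\rangle$.
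\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $r_{ws}=r_w$. We may work in the algebra generated by $a=T_s$ and $b=T_t$ subject only to the quadratic relations. It has an anti-involution $*$ which fixes $a,b$ for even $m$ and interchanges them for odd $m$. Let $z_1,\ldots,z_m$ be the scalars in $Y_w([st]_m)$, and put $X=(b-z_2)(a-z_3)\cdots$, with $m-1$ factors. The scalars in $Y_{ws}([ts]_m)$ begin with $z_2,\ldots,z_m$, and those in $Y_{ws}([st]_m)$ begin with $c_s-z_1$. Hence
$$r_w=(a-z_1)X-X^*(a^*-z_1),\qquad r_{ws}=(a-c_s+z_1)X^*-X(a^*-c_s+z_1).$$
So $r_w-r_{ws}=L(X)-L(X)^*$, where $L(X)=aX+Xa^*-c_sX$.

We show that $L(X)^*=L(X)$ for every $X$. By linearity, take $X$ to be an alternating monomial. If $X^*=X$, the claim is clear. Otherwise $X=aZ$ or $X=Za^*$ with $Z^*=Z$. In both cases $L(X)=(1-c_s)Z+aZa^*$, which is fixed by $*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
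Denote the proposed images also by $T_s$. The element $w\cdot D_{s,j}=\pi(D_{w(s,j)}w)$ equals $w-ws$ if $\nu_s(w)=j$, and is zero otherwise. So Section \ref{sub:factored} applies with
$$\tau_s(w)=1-q_{s,\nu_s(w)} .$$
It suffices to check the relations when $\kk$ is the polynomial ring over $\ZZ$ in the parameters, and then to specialize. Each relation will follow from Proposition \ref{pr:vanish}(a).

By \eqref{eq:nu}, $\nu_s(ws)=\nu_s(w)+1$. So $Y_w(s^{n_s})=\prod_j(T_s-1+q_{s,j})$ for every $w$. This element has degree $1$ at every $w$, and therefore equals its counit $\prod_jq_{s,j}$ in $\underline\HH(W)\otimes\kk$.

Next let $m=m_{st}<\infty$. We claim that for all $w$
\begin{equation}\label{eq:braid}
Y_w([st]_m)-Y_w([ts]_m)=T_{[st]_m}-T_{[ts]_m}\quad\text{in }\hat\HH(W)\otimes\kk .
\end{equation}
For $m=2$ this follows from $\nu_t(ws)=\nu_t(w)$ and $\nu_s(wt)=\nu_s(w)$. Let $m>2$. For $v=s,t$, the relations $D^2=D$ and $vD+Dv=v-1$ for $D=D_{v,1}$ give the quadratic relation of Lemma \ref{le:rotate}, with $c_v=1-q_{v,1}$. Let $t_1,\ldots,t_m$ be attached to $[st]_m$ as in Section \ref{sub:fact}. By \eqref{eq:nu} and \eqref{eq:shorter}, the $k$-th scalar in $Y_w([st]_m)$ is $0$ if $\nu_{t_k}(w)=0$. Otherwise it is $c_v$, where $v$ is the $k$-th letter. The word $[ts]_m$ has the same $t_k$ in the opposite order, so Lemma \ref{le:rotate} applies. We may thus take $w$ to be shortest in $w\langle s,t\rangle$. Then all the scalars vanish by \eqref{eq:shorter}, which proves \eqref{eq:braid}.

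The right side of \eqref{eq:braid} therefore has degree $[st]_m$ at every $w$, and its counit is zero. So it vanishes in $\underline\HH(W)\otimes\kk$. We obtain a homomorphism $\varphi:H_{\bf q}(W)\to\underline\HH(W)\otimes\kk$ for every $\kk$.

By Lemma \ref{le:span}, the elements $Y_1({\bf u})$, $u\in W$, span $H_{\bf q}(W)$. We have $\pi\varphi(Y_1({\bf u}))=\varepsilon(Y_1({\bf u}))u$. The coefficient is the product of the $q_{s,\nu_s(v)}$ over the prefixes $vs$ of ${\bf u}$. On the coset $v\langle s\rangle$ the function $\nu_s$ takes each value once, and by \eqref{eq:shorter} it vanishes at a shortest element. Since $\ell(vs)>\ell(v)$, we get $\nu_s(vs)\ne0$, that is, $\nu_s(v)\ne n_s-1$. So the coefficient is invertible.

Hence the $Y_1({\bf u})$ form a basis and $\pi\varphi$ is bijective. Thus $\varphi$ is a split injection. Its image is a left coideal, because $\Delta(T_s)=s\otimes T_s+(T_s-s)\otimes1$.
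\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bridge}]
Take a real vector space with basis $\alpha_s$, $s\in\Sigma$. Give it the symmetric form with $(\alpha_s,\alpha_s)=1$ and $(\alpha_s,\alpha_t)=-\cos(p_{st}\pi/m_{st})$, read as $-1$ if $m_{st}=\infty$. If $m_{st}<\infty$, then $\alpha_s,\alpha_t$ span a Euclidean plane. So the reflections in the $\alpha_s$ define a representation of $W$.

Choose a linear form $h$ whose values $h(\alpha_s)$ are positive and linearly independent over the real algebraic numbers. Each $t\in\cS$ then has a unique unit root $\alpha_t$ with $h(\alpha_t)>0$. Define $\chi$ by $w\alpha_t=\chi_{w,t}\alpha_{wtw^{-1}}$, and put $\sigma=(1-\chi)/2$. These functions satisfy \eqref{eq:cocycle} and \eqref{eq:kappa} over $\ZZ$, and the polynomial relations of \cite{BK} read $D_t^2=D_t$. So $\hat\HH_{\chi,\sigma}(W)$ is factored over $\ZZ$ by \cite[Theorem 3.3]{BK}. Put $\underline\HH^{\bf p}(W)=\HH_{\chi,\sigma}(W)$.

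We check the relations over the ring of Laurent polynomials in the parameters. The quadratic relations hold as before. The factor $T_s-\tau_s(w)$ equals $T_s$ if $h(w\alpha_s)>0$, and $q_sT_s^{-1}$ otherwise.

Let $m=m_{st}<\infty$ and $\theta=p\pi/m$. In their plane, place $\alpha_s$ at angle $0$ and $\alpha_t$ at angle $\pi-\theta$. Let $\gamma_k$ be the unit vector at angle $k\theta$. The factors of $Y_w([st]_m)$ are determined by the signs of $h(w\gamma_0),\ldots,h(w\gamma_{m-1})$. For $[ts]_m$ the angles are $\pi-k\theta$, $1\le k\le m$. As $p$ is odd, these give $\gamma_{m-1},\ldots,\gamma_0$. So Lemma \ref{le:rotate} applies.

Since $p$ is prime to $m$, the lines $\gamma_k^\perp$ cut the plane into $2m$ sectors, which $\langle s,t\rangle$ permutes transitively. Hence every coset of $\langle s,t\rangle$ contains a $w$ such that $h(w\gamma_k)$ has the sign of $\sin(k\theta+\eta)$ for small $\eta>0$ and all $k$. This sign is $\epsilon_k$. Consequently $r_w$ does not depend on $w\in W$, and it is a unit times the difference of the two sides of \eqref{eq:bridge}. Proposition \ref{pr:vanish}(a) shows that it vanishes.

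The relation $r_w=0$ has the form required in Lemma \ref{le:span}, and each $\varepsilon(Y_1({\bf u}))$ is a monomial in the $q_s$. We conclude as for Theorem \ref{th:main}.
\end{proof}

\subsection{Regularity and proof of Theorems \ref{th:converse} and \ref{th:complex}}\label{sub:converse}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Assume (a). Apply Theorem \ref{th:main} with $q_{s,n_s-1}=0$ and all other parameters equal to $1$. The image is $W$-regular, because $\pi$ maps it bijectively onto $\kk W$. If $s^k$ commutes with $T_s$, then $\tau_s(s^{j+k})=\tau_s(s^j)$ for all $j$. As $\tau_s(s^j)\ne0$ only for $j\equiv-1\pmod{n_s}$, this gives $s^k=1$.

Assume (b). Then $T_s\notin\kk W$, since $T_s$ does not commute with $s$. Apply Theorem \ref{th:regular}, using the $T_s$ and their $\Omega$-conjugates. Part (a) gives $s^{n_s}=1$ throughout. So $u\mapsto\dot u$ is a homomorphism $W'\to W$, and it is onto. By part (c), it is an isomorphism and $\Omega=\{1\}$. Thus the generating set of $W'$ is the given set $\Sigma$.

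Finally, let $W$ be finite and assume only that the subalgebra $A$ has dimension $|W|$. Each $x_s$ is nilpotent, say of order $n$. The second paragraph of the proof of Lemma \ref{le:rankone} shows, without regularity, that $s^n$ commutes with $T_s$. So $s^n=1$. By Lemma \ref{le:free} for $C=\kk[x_s]$, the function $[A:g]$ is constant on the cosets $\langle s\rangle g$. It is therefore constant on $W$, and $A$ is $W$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complex}]
Let $A$ be the algebra generated by the $T_s$. Each element of $\langle s\rangle$ occurs exactly once as a weight of $C=\gr\CC[T_s]$, and $C^0$ is spanned by a subgroup of $\langle s\rangle$. By Lemma \ref{le:free}, $[A:g]$ is constant on the cosets $\langle s\rangle g$, hence on $W$. As $\dim A\le|W|$, the algebra $A$ is $W$-regular.

Apply Theorem \ref{th:regular}, using the $T_s$ and their $\Omega$-conjugates. It gives a finite Dyer system $(W',\Sigma)$, where $\Sigma\supset\Sigma_0$ consists of reflections. Let $\Gamma$ be the graph on $\Sigma$ whose edges are the pairs with $m_{st}\ne2$. By part (b), these are exactly the pairs that do not commute in $W$. Two reflections commute only if their root lines are equal or orthogonal. Since $W$ is irreducible of rank at least $2$, the graph $\Gamma$ is connected and has at least two vertices. Finiteness excludes $m_{st}=\infty$. So all $n_s=2$, and $W'$ is a finite irreducible Coxeter group. In particular, $\Gamma$ is a tree with at most one label greater than $3$.

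Suppose that $s^2\ne1$ for some $s\in\Sigma$. The minimal polynomial of $T_s$ has degree greater than $2$, so $P_s(T_s)\ne0$ and $s^2\in\Omega$. Conjugation by $s^2$ is an automorphism of $\Gamma$ fixing $s$. It moves every neighbour of $s$, because $s^2$ is a reflection with the same root line as $s$. So $s$ is its only fixed vertex, and therefore $s$ is the centre of the tree. It follows that $s$ is the only element of $\Sigma$ of order greater than $2$. It has at least two neighbours, and none of them is conjugate to it. Thus at least two edges have even labels greater than $2$, which is impossible.

So $s^2=1$ for all $s\in\Sigma$, and $W'\to W$ is a surjective homomorphism. Part (c) gives $\Omega=\{1\}$, $\Sigma=\Sigma_0$ and $W'\cong W$. Since $\Gamma$ is a tree, the roots can be rescaled to have real inner products. Their real span is a real form of the reflection representation.
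\end{proof}

\subsection{Admissible triples and proof of Theorem \ref{th:class} and Corollary \ref{cor:class}}\label{sub:class}

Note first that $T_s\in\kk W$ if and only if $T_s=s$, since $\pi(T_s)=s$. By Proposition \ref{pr:vanish}, this happens if and only if $\tau_s$ vanishes identically.

{\it Sufficiency.} Let $(\Omega,\Sigma,{\bf q})$ be admissible, and let $A$ be the corresponding subalgebra. For $t=\omega s\omega^{-1}$ we have
\begin{equation}\label{eq:conj}
\omega T_s\omega^{-1}-\tau_s(\omega)=(1-\tau_s(\omega))t+(1-q_s)\chi_{\omega,s}D_t .
\end{equation}
So (A1) gives the first relation \eqref{eq:F} in $A$. The second follows from (A2) and Proposition \ref{pr:vanish}. Thus $F$ maps onto $A$. By (A5), the image of $r_{st}$ has degree $[st]_m$ at every $w$ and has counit zero. It vanishes by Proposition \ref{pr:vanish}(b).

By Lemma \ref{le:span}, the $Y_1({\bf u})\omega$ span $F/(r_{st})$. Their images under $\pi$ are the elements $\varepsilon(Y_1({\bf u}))\dot u\omega$. By (A3) and (A4), these form a basis of $\kk W_0$, where $W_0=\langle\Sigma,\Omega\rangle$. Hence both maps $F/(r_{st})\to A\to\kk W_0$ are bijective.

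{\it Necessity.} Let $A$ be a generalized Hecke algebra. It is $W_0$-regular, so Theorem \ref{th:regular} provides $\Omega$, $\Sigma$ and $W'$ satisfying (A3). For $s\in\Sigma$, let $T_s$ be the unique element of $A$ with $\pi(T_s)=s$. It has the form $s+(1-q_s)D_s$ for the original generators. If it has this form for $s$, then \eqref{eq:conj} is a nonzero element of $A$. Its image under $\pi$ is nonzero, so $\tau_s(\omega)\ne1$. Dividing by $1-\tau_s(\omega)$ shows that $T_t$ has this form too, and gives (A1).

We have $sx_ss^{-1}=\chi_{s,s}x_s$. So $n_s$ is the order of $\chi_{s,s}$, by Theorem \ref{th:regular}(a). Write $n=n_s$. If $s^n=1$, then \eqref{eq:cocycle} and \eqref{eq:kappa} show that replacing $w$ by $ws$ raises $\kappa_{w,s}$ by $1$ modulo $n$. So the roots of $Y_w(s^n)$ do not depend on $w$. If $s^n\ne1$, expand the polynomial of Theorem \ref{th:regular}(c) as $Y_w(s^n)+\sum_{j<n}b_jY_w(s^j)$. Its value lies in $\kk s^n$. The summands have the distinct degrees $s^n,1,\ldots,s^{n-1}$ at $w$, and $Y_w(s^j)\ne0$ in $A$ for $j<n$. So all $b_j=0$, and again $Y_w(s^n)$ does not depend on $w$. In both cases $P_s(T_s)=P_s(1)s^n$ by Proposition \ref{pr:vanish}. This gives (A2), and the relations \eqref{eq:F} hold in $A$.

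For a reduced word ${\bf u}$, the element $Y_1({\bf u})$ has the nonzero leading term $x_{\bf u}$. So $\pi(Y_1({\bf u}))=\varepsilon(Y_1({\bf u}))\dot u$ is nonzero, which is (A4).

It remains to prove (A5). Let $m=m_{st}<\infty$. The elements $Y_w([st]_m)$ and $Y_w([ts]_m)$ lie in the same one-dimensional component of $A$ for the grading at $w$. Hence
\begin{equation}\label{eq:YB}
Y_w([st]_m)=\lambda Y_w([ts]_m)\quad\text{in }A .
\end{equation}
The scalar $\lambda\ne0$ does not depend on $w$, since $x_{[st]_m}=\lambda x_{[ts]_m}$. Let $r_w\in F$ be the difference of the two sides. Then $\varepsilon(r_w)=0$, and $r_w-r_1$ is a combination of words in $T_s,T_t$ of length less than $m$ which vanishes in $A$. For $m=2$, this forces $r_w=r_1$.

Let $m>2$, so that $n_s=n_t=2$. We claim that $s^2$ commutes with $t$ if $P_s(1)\ne0$. Let $u$ be the last letter of $[ts]_m$. Applying \eqref{eq:YB} at $w=s$ and at $w=1$ gives $Y_1(s[st]_m)=\lambda^2Y_1([ts]_mu)$, that is,
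$$P_s(1)\,s^2\,Y_{s^2}([ts]_{m-1})=\lambda^2P_u(1)\,Y_1([ts]_{m-1})\,u^2 .$$
Put $t'=s^2ts^{-2}$. Comparing leading terms shows that $x_{[t's]_{m-1}}s^2$ and $x_{[ts]_{m-1}}u^2$ are proportional, with $s^2,u^2\in\Omega$. By Theorem \ref{th:regular}(c), the two words are reduced words for the same element of $W'$. No braid move applies to $[ts]_{m-1}$, so $t'=t$. The same holds with $s$ and $t$ interchanged.

By the claim, the relations \eqref{eq:F} rewrite $r_w-r_1$ as a combination of products $T_{\bf v}\omega$, where ${\bf v}$ is an alternating word in $s,t$ of length less than $m$. These products are independent in $A$ by Theorem \ref{th:regular}(c). So $r_w=r_1$ in $F$. This completes the proof of Theorem \ref{th:class}.

Now take the assumptions of Corollary \ref{cor:class}. If $A$ is a generalized Hecke algebra, then $n_s=|s|$ for all $s\in\cS_0$ and their $\Omega$-conjugates. So $W'\to W_0$ is a surjective homomorphism, and (A3) gives $\Omega=\{1\}$, $\Sigma=\cS_0$ and $W'\cong W_0$. Conversely, if $(W_0,\cS_0)$ is a Dyer system, then $(\{1\},\cS_0,{\bf q})$ satisfies (A1) and (A3) trivially, and (A2) by \eqref{eq:kappa}. \qed

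\begin{thebibliography}{99}

\bibitem{Ba} Y.~Bazlov, Nichols-Woronowicz algebra model for Schubert calculus on Coxeter groups, {\it J. Algebra} {\bf 297} (2006), 372--399.

\bibitem{BK} A.~Berenstein, D.~Kazhdan, Hecke-Hopf algebras, {\it Adv. Math.} {\bf 353} (2019), 312--395. Numbering refers to arXiv:1701.02076.

\bibitem{Be} G.~Bergman, The diamond lemma for ring theory, {\it Adv. Math.} {\bf 29} (1978), 178--218.

\bibitem{BMR} M.~Brou\'e, G.~Malle, R.~Rouquier, Complex reflection groups, braid groups, Hecke algebras, {\it J. Reine Angew. Math.} {\bf 500} (1998), 127--190.

\bibitem{Dy} M.~Dyer, Reflection subgroups of Coxeter systems, {\it J. Algebra} {\bf 135} (1990), 57--73.

\bibitem{Et} P.~Etingof, Proof of the Brou\'e-Malle-Rouquier conjecture in characteristic zero (after I.~Losev and I.~Marin--G.~Pfeiffer), {\it Arnold Math. J.} {\bf 3} (2017), 445--449.

\bibitem{ER} P.~Etingof, E.~Rains, New deformations of group algebras of Coxeter groups, II, {\it Geom. Funct. Anal.} {\bf 17} (2008), 1851--1871.

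\bibitem{Kh} A.~Khare, Generalized nil-Coxeter algebras over discrete complex reflection groups, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 2971--2999.

\bibitem{LLT} A.~Lascoux, B.~Leclerc, J.-Y.~Thibon, Flag varieties and the Yang-Baxter equation, {\it Lett. Math. Phys.} {\bf 40} (1997), 75--90.

\bibitem{Ma} A.~Masuoka, On Hopf algebras with cocommutative coradicals, {\it J. Algebra} {\bf 144} (1991), 451--466.

\bibitem{MS} A.~Milinski, H.-J.~Schneider, Pointed indecomposable Hopf algebras over Coxeter groups, {\it Contemp. Math.} {\bf 267} (2000), 215--236.

\bibitem{Mo} S.~Montgomery, {\it Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{PS} L.~Paris, M.~Soergel, Word problem and parabolic subgroups in Dyer groups, {\it Bull. London Math. Soc.} {\bf 55} (2023), 2928--2947.

\bibitem{Sch} H.~Schubert, Knoten mit zwei Br\"ucken, {\it Math. Z.} {\bf 65} (1956), 133--170.

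\end{thebibliography}

\end{document}
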